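# A short proof of superconvergence to freely infinitely divisible laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bercovici, Wang and Zhong proved that if $k_n\to\infty$ and the free convolution powers $\mu_n^{\boxplus k_n}$ converge weakly, then their densities converge uniformly and in $L^p$, $p>1$, outside a neighborhood of at most one point. We give a short, self-contained proof. One inner product in $L^2(\mu)$ yields a Hölder-type inequality for $\mu^{\boxplus k}$ whose constant depends on neither $\mu$ nor $k$. This inequality carries convergence from the upper half-plane down to the real line. The only input from free probability is the additivity of the Voiculescu transform.

## 1. The theorem and its earlier proofs

Let $\mathbb H$ be the open upper half-plane. For a probability measure $\mu$ on $\mathbb R$, put
$$G_\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad z\in\mathbb H .$$
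The function $F_\mu$ maps $\mathbb H$ analytically into itself.

**Theorem** (Bercovici–Wang–Zhong [8]). *Let $\mu_n$ be probability measures on $\mathbb R$ and let $k_n\to\infty$ be positive integers. Suppose that $\nu_n=\mu_n^{\boxplus k_n}$ converges weakly to a probability measure $\nu$.*

1. *The function $F_\nu$ extends continuously to $\mathbb H\cup\mathbb R$, and the set $D=\{x\in\mathbb R:F_\nu(x)=0\}$ has at most one point. On $\mathbb R\setminus D$, the measure $\nu$ is absolutely continuous with a continuous density $s$.*
2. *Let $U\supset D$ be an open subset of $\mathbb R$, and put $E=\mathbb R\setminus U$. For all large $n$, the measure $\nu_n$ is absolutely continuous with a continuous density $s_n$ on an open set containing $E$. Moreover, $s_n\to s$ uniformly on $E$.*
3. *For every $p>1$, we have $\|s_n-s\|_{L^p(E)}\to0$.*

This contains all of [8, Theorem 4.1]. When $0\notin F_\nu(\mathbb R)$, take $U=\varnothing$: then $\nu$ has no atom and the convergence holds on the whole line. In [8], $\nu$ is assumed nondegenerate and $\boxplus$-infinitely divisible. We use neither assumption. Part 1 is quoted in [8] from earlier work, and here it comes out of the same argument as parts 2 and 3.

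### Previous work

Superconvergence was discovered by Bercovici and Voiculescu [7] in the free central limit theorem for bounded variables. Wang [12] extended it to variables of finite variance.

The proof of the general theorem in [8] realizes the subordination functions as $F$-transforms of auxiliary infinitely divisible laws. It relies on:

- the Bercovici–Pata correspondence between free and Boolean limit theorems;
- the free Lévy–Khintchine formula and its continuity theorem;
- the boundary theory of Belinschi and Bercovici [3];
- Huang's description of the curve $F_\nu(\mathbb R)$.

It then treats separately the sets where $\operatorname{Im}F_\nu$ is large and small, with a further division according to whether $D$ is empty.

The simplest approach I know of in the literature is that of the same authors in [9]. They prove the multiplicative analogues, and remark that their methods also simplify [8]. Those methods still pass through infinitely divisible approximants and their Lévy–Khintchine data. They parametrize the boundary curves and prove that the parametrizations and their inverses converge [9, Lemma 3.1].

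Two other papers are close. Bercovici, Ho, Wang and Zhong [5] allow summands that are not identically distributed, but obtain convergence only on compact intervals where the limit density is positive. Belinschi, Bercovici and Ho [4] deduce boundary continuity of subordination functions from Heins's theorem on the convergence of Denjoy–Wolff points. They do not treat superconvergence, and a proof along their lines would rest on the Denjoy–Wolff and Heins theorems.

### What is new

The new ingredient is inequality (c) of the Lemma below, which has the absolute constant $2$. It makes all the machinery above unnecessary, and the resulting proof has no case distinction. It also gives a rate of convergence (Section 4).

Several of the other ingredients have precedents. The function $\omega$ below is the usual subordination function for convolution powers [2, 3]. Inequality (a) is a variant of a Lipschitz bound in [10, 3]. Identity (2) is a concrete form of the classical positivity of the Pick kernel of $F_\mu(w)-w$, and a related positive kernel appears in [11]. The exponent $1/3$ is familiar from the cusp estimates of [10, 9]. Uniform $1/3$-Hölder bounds are used to reach the real axis in the theory of quadratic vector equations [1].

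### The two facts we use

**(A) Linearization** [6, Section 5]. For every probability measure $\mu$, the function $F_\mu$ has an analytic right inverse $u\mapsto u+\varphi_\mu(u)\in\mathbb H$ on a truncated cone $\{x+iy:\ y>M,\ |x|<y\}$, with $\varphi_\mu(u)=o(u)$ at infinity. For $M$ large enough, $\varphi_{\mu\boxplus\mu'}=\varphi_\mu+\varphi_{\mu'}$ on this cone. This is the analytic definition of $\boxplus$.

**(B) Stieltjes inversion.** If $V\subset\mathbb R$ is open and $G_\mu$ extends continuously to $\mathbb H\cup V$, then $\mu$ is absolutely continuous on $V$ with density $-\pi^{-1}\operatorname{Im}G_\mu$.

## 2. A universal inequality

**Lemma.** *Let $\mu$ be a probability measure on $\mathbb R$, let $k\ge2$ be an integer, and write $F=F_{\mu^{\boxplus k}}$. Define*
$$\omega(z)=\frac{z+(k-1)F(z)}{k},\qquad b=\overline{\omega(i)},\qquad Q(z)=\frac{z+i}{\omega(z)-b}.$$
*Then, for all $z,\zeta\in\mathbb H$,*

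$$|z-\bar\zeta|\le 2\,\bigl|\omega(z)-\overline{\omega(\zeta)}\bigr|,\tag{a}$$

$$|Q(z)|\ge \frac1{2|b|},\tag{b}$$

$$|Q(z)-Q(\zeta)|\le 2\,|z-\bar\zeta|^{1/3}.\tag{c}$$

*Proof.* The point $\omega(z)$ is a convex combination of $z$ and $F(z)$, so it lies in $\mathbb H$. We first check that
$$F_\mu(\omega(z))=F(z),\qquad z\in\mathbb H.\tag{1}$$
For $u$ in a suitable truncated cone, put $z=u+k\varphi_\mu(u)$. By (A), $z\in\mathbb H$ and $F(z)=u$. Hence $\omega(z)=u+\varphi_\mu(u)$, and $F_\mu(\omega(z))=u=F(z)$. These points $z$ fill a nonempty open set, so (1) follows from the identity theorem.

Now put
$$K(z,\zeta)=\frac{z-\bar\zeta}{\omega(z)-\overline{\omega(\zeta)}},\qquad f_z(t)=\frac{F(z)}{\omega(z)-t}\quad(t\in\mathbb R).$$
Note that $Q(z)=K(z,i)$. By (1), $\int f_z\,d\mu=1$. Partial fractions and (1) give
$$\int f_z\overline{f_\zeta}\,d\mu
=F(z)\overline{F(\zeta)}\;\frac{\overline{G_\mu(\omega(\zeta))}-G_\mu(\omega(z))}{\omega(z)-\overline{\omega(\zeta)}}
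=\frac{F(z)-\overline{F(\zeta)}}{\omega(z)-\overline{\omega(\zeta)}}
=\frac{k-K(z,\zeta)}{k-1},$$
where the last step uses $(k-1)F(z)=k\omega(z)-z$. So the vectors $g_z=\sqrt{k-1}\,(f_z-1)\in L^2(\mu)$ satisfy
$$\langle g_z,g_\zeta\rangle=1-K(z,\zeta).\tag{2}$$
Since $K(z,z)=\operatorname{Im}z/\operatorname{Im}\omega(z)>0$, it follows that $\|g_z\|\le1$ and
$$\|g_z-g_\zeta\|^2+K(\zeta,\zeta)=2\operatorname{Re}K(z,\zeta)-K(z,z)\le 2|K(z,\zeta)|.\tag{3}$$

By (2) and the Cauchy–Schwarz inequality, $|K|\le2$. This is (a). Taking $\zeta=i$ in (3) gives $2|Q(z)|\ge K(i,i)=1/\operatorname{Im}\omega(i)\ge1/|b|$. This is (b).

For (c), put $W=|\omega(z)-\overline{\omega(\zeta)}|$. We prove two bounds, one useful for large $W$ and one for small $W$. First, by (2), Cauchy–Schwarz and (3),
$$|Q(z)-Q(\zeta)|^2=|\langle g_z-g_\zeta,g_i\rangle|^2\le\|g_z-g_\zeta\|^2\le\frac{2|z-\bar\zeta|}{W}.\tag{4}$$
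Second, the definition of $Q$ gives
$$(\omega(z)-b)\bigl(Q(z)-Q(\zeta)\bigr)=(z-\zeta)-Q(\zeta)\bigl(\omega(z)-\omega(\zeta)\bigr).$$
Here $|Q(\zeta)|\le2$. Also $|\omega(z)-b|\ge\operatorname{Im}\omega(i)\ge1$, because $1/\operatorname{Im}\omega(i)=1-\|g_i\|^2\le1$. Using (a) and the inequality $|v-w|\le|v-\bar w|$ for $v,w\in\mathbb H$, we get
$$|Q(z)-Q(\zeta)|\le|z-\bar\zeta|+2W\le4W.\tag{5}$$
The product of (4) and (5) is $|Q(z)-Q(\zeta)|^3\le8|z-\bar\zeta|$, which is (c). $\square$

## 3. Proof of the Theorem

Discarding finitely many terms, assume $k_n\ge4$. Let $F_n=F_{\nu_n}$, and let $\omega_n,b_n,Q_n$ be given by the Lemma for $(\mu_n,k_n)$. From now on, write
$$F=F_\nu,\qquad b=\overline{F(i)},\qquad Q(z)=\frac{z+i}{F(z)-b}.$$

Weak convergence gives $G_{\nu_n}\to G_\nu$ pointwise on $\mathbb H$. The convergence is locally uniform, since $|G_{\nu_n}'(z)|\le(\operatorname{Im}z)^{-2}$. As $k_n\to\infty$, it follows that $b_n\to b$, and that
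$$F_n\to F,\qquad \omega_n\to F,\qquad Q_n\to Q\qquad\text{locally uniformly on }\mathbb H.$$
In particular, (a), (b) and (c) also hold for this $Q$ and $b$, with $F$ in place of $\omega$.

**Step 1: extension to the real line.** If $z$ and $\zeta$ tend to the same real point, then $|z-\bar\zeta|\to0$. So by (c) and Cauchy's criterion, $Q_n$ and $Q$ extend continuously to $\mathbb H\cup\mathbb R$. By (b), the extensions have no zeros. Hence the functions
$$\omega_n(z)=b_n+\frac{z+i}{Q_n(z)},\qquad F_n(z)=\frac{k_n\omega_n(z)-z}{k_n-1},\qquad F(z)=b+\frac{z+i}{Q(z)}\tag{6}$$
also extend continuously, and (a)–(c) remain true on $\mathbb H\cup\mathbb R$.

If $F(x)=F(x')=0$ with $x,x'$ real, then (a) gives $x=x'$. Together with (B), applied to $G_\nu=1/F$ on $\mathbb R\setminus D$, this proves part 1.

**Step 2: convergence on the real line.** For $x\in\mathbb R$ and $y>0$, two applications of (c) give
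$$|Q_n(x)-Q(x)|\le4y^{1/3}+|Q_n(x+iy)-Q(x+iy)|.$$
Letting $n\to\infty$ and then $y\to0$, we see that $Q_n\to Q$ uniformly on compact subsets of $\mathbb R$. Since $Q$ is continuous and has no zeros, (6) shows that
$$F_n\to F\quad\text{uniformly on compact subsets of }\mathbb R.\tag{7}$$

Let $B=\sup_n|b_n|<\infty$. By (a) with $\zeta=i$, we have $|\omega_n(x)|\ge|x|/2-B$. By the definition of $\omega_n$, we have $|\omega_n(x)|\le|x|/4+|F_n(x)|$. Therefore
$$|F_n(x)|\ge|x|/4-B,\qquad x\in\mathbb R.\tag{8}$$
By (7), the same bound holds for $F$.

**Step 3: the densities.** Let $R\ge8B$. For $|x|\ge R$, both $|F_n(x)|$ and $|F(x)|$ are at least $R/8$, by (8). On the compact set $E\cap[-R,R]$, the function $F$ has no zero and $F_n\to F$ uniformly. Thus $F_n$ has no zero on $E$ for large $n$, and
$$\limsup_{n\to\infty}\ \sup_E\left|\frac1{F_n}-\frac1F\right|\le\frac{16}R.$$
Since $R$ can be arbitrarily large, $1/F_n\to1/F$ uniformly on $E$.

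By (B), $\nu_n$ is absolutely continuous on the open set $\{x\in\mathbb R:F_n(x)\neq0\}$, with continuous density $s_n=-\pi^{-1}\operatorname{Im}(1/F_n)$. Since $s=-\pi^{-1}\operatorname{Im}(1/F)$, part 2 follows.

Finally, $s_n$ and $s$ are nonnegative and have integral at most $1$ over $E$. So for $1<p<\infty$,
$$\int_E|s_n-s|^p\,dx\le2\,\sup_E|s_n-s|^{p-1}\longrightarrow0.$$
This proves part 3 and completes the proof of the Theorem. $\square$

## 4. A by-product: a rate

Because (c) is explicit, it converts any rate of convergence of distribution functions into a rate for densities. Let
$$d_n=\sup_{x\in\mathbb R}\bigl|\nu_n((-\infty,x])-\nu((-\infty,x])\bigr|.$$

**Corollary.** *In the setting of the Theorem, there is a constant $C$, independent of $n$, such that $\sup_E|s_n-s|\le C\,d_n^{1/4}$ for all large $n$.*

*Proof.* By (7) and (8), there is $c>0$ such that $|F_n(x)|\ge c(1+|x|)$ for all $x\in E$ and all large $n$. By (b), $|1/Q_n|\le2B$. So (6) and (c) give a constant $A$, independent of $n$, with
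$$|F_n(x+iy)-F_n(x)|\le A(1+|x|)\,y^{1/3},\qquad x\in\mathbb R,\quad 0<y\le1.$$
Choose $y_0\in(0,1]$ with $Ay_0^{1/3}\le c/2$. For $x\in E$, $0<y\le y_0$ and large $n$, we then have $|F_n(x+iy)|\ge c(1+|x|)/2$, and hence
$$|G_{\nu_n}(x+iy)-G_{\nu_n}(x)|\le2Ac^{-2}y^{1/3}.$$
Letting $n\to\infty$ gives the same bound for $G_\nu$. Integration by parts gives
$$|G_{\nu_n}(x+iy)-G_\nu(x+iy)|\le d_n\int_{\mathbb R}\frac{dt}{|x+iy-t|^2}=\frac{\pi d_n}{y}.$$
Therefore $\pi\sup_E|s_n-s|\le4Ac^{-2}y^{1/3}+\pi d_n/y$. If $d_n>0$, take $y=y_0d_n^{3/4}$. If $d_n=0$, then $\nu_n=\nu$ and there is nothing to prove. $\square$

## References

1. O. Ajanki, L. Erdős and T. Krüger, *Singularities of solutions to quadratic vector equations on the complex upper half-plane*, Comm. Pure Appl. Math. 70 (2017).
2. S. T. Belinschi and H. Bercovici, *Atoms and regularity for measures in a partially defined free convolution semigroup*, Math. Z. 248 (2004), 665–674.
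3. S. T. Belinschi and H. Bercovici, *Partially defined semigroups relative to multiplicative free convolution*, Int. Math. Res. Not. 2005, no. 2, 65–101.
4. S. T. Belinschi, H. Bercovici and C.-W. Ho, *On the convergence of Denjoy–Wolff points*, arXiv:2203.16728.
5. H. Bercovici, C.-W. Ho, J.-C. Wang and P. Zhong, *Superconvergence in free probability limit theorems for arbitrary triangular arrays*, Proc. Amer. Math. Soc. 150 (2022), 5253–5265; arXiv:2202.02240.
6. H. Bercovici and D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993), 733–773.
7. H. Bercovici and D. Voiculescu, *Superconvergence to the central limit and failure of the Cramér theorem for free random variables*, Probab. Theory Related Fields 103 (1995), 215–222.
8. H. Bercovici, J.-C. Wang and P. Zhong, *Superconvergence to freely infinitely divisible distributions*, Pacific J. Math. 292 (2018), no. 2; arXiv:1510.03393. Theorem numbers refer to the arXiv version.
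9. H. Bercovici, J.-C. Wang and P. Zhong, *Superconvergence and regularity of densities in free probability*, arXiv:2010.01248.
10. P. Biane, *On the free convolution with a semi-circular distribution*, Indiana Univ. Math. J. 46 (1997), 705–718.
11. D. Shlyakhtenko and T. Tao, *Fractional free convolution powers*, with an appendix by D. Jekel, arXiv:2009.01882.
12. J.-C. Wang, *Local limit theorems in free probability theory*, Ann. Probab. 38 (2010), 1492–1506.
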